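\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\title{A Simple Deterministic Algorithm for Single-Source \\ Bottleneck Paths Faster than Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The single-source bottleneck path problem asks, for every node of a directed graph with $n$ nodes and $m$ weighted edges, how large the minimum weight on a path from the source to that node can be. Duan, Lyu, Wu and Xie [2018] solved it with a randomized comparison-based algorithm in expected $O(m\sqrt{\log n})$ time, which beats Dijkstra's algorithm on sparse graphs. We give a much shorter proof of this bound, and our algorithm is deterministic. It keeps their divide-and-conquer scheme but replaces their splitting procedure by a single pass: put the weights into buckets in depth-first order, always trying the bucket of the previous weight first, and halve any bucket that overflows.
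\end{abstract}

\section{Introduction}

A path in a network can carry only as much as its weakest edge. A \emph{bottleneck path} between two nodes is a path whose minimum edge weight is as large as possible. Such paths arise in routing, and they are the augmenting paths in one of the maximum flow algorithms of Edmonds and Karp~\cite{EK72}.

\subsection{Our Results}

We study the single-source bottleneck path (SSBP) problem on a directed graph with $n$ nodes and $m$ edges, in the model where weights can only be compared. Dijkstra's algorithm~\cite{Dij59} with Fibonacci heaps~\cite{FT87} takes $O(m+n\log n)$ time, and it sorts the answers as a side effect. Duan, Lyu, Wu and Xie~\cite{DLWX18} showed that this sorting can be avoided, by giving a Las Vegas algorithm with expected running time $O(m\sqrt{\log n})$. We reprove their theorem in a stronger form.

\begin{theorem} \label{thm:main}
SSBP on directed graphs with real edge weights has a deterministic comparison-based algorithm whose worst-case running time is $O(m\sqrt{\log n})$.
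\end{theorem}

The point of this paper is the simplicity of the proof. The proof in~\cite{DLWX18} needs a partition of a spanning tree into small subtrees, a version of Dijkstra's algorithm that evaluates labels lazily on groups of nodes, a probabilistic analysis of sampled thresholds, and a base case solved through strongly-connected components. We need none of these. Besides graph search, we use only median finding and a balanced search tree. We are not aware of an earlier deterministic algorithm with this bound on sparse graphs.

\subsection{Related Works}

On undirected graphs, SSBP reduces to the minimum spanning tree problem~\cite{Hu61} and so takes expected linear time~\cite{KKT95}. On directed graphs with a single destination, Gabow and Tarjan~\cite{GT88} obtained $O(m\log^* n)$ time by repeatedly dividing the weights into ranges and finding the range that contains the answer. Chechik et al.~\cite{CKT16} improved this slightly by sampling the range boundaries. The first algorithm to beat sorting for all destinations, due to Duan, Lyu and Xie~\cite{DLX18}, takes expected $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$ time, and \cite{DLWX18} removed the second term. For directed shortest paths the sorting bound was broken in~\cite{DMMSY25}. It was then improved to deterministic $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$ time in~\cite{DMSY26}, with ideas from~\cite{DLWX18}.

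Our closest predecessor is~\cite{DLWX18}, and we take several ideas from it: the recursion on levels, the replacement of irrelevant weights by $\infty$, the test for a repeated index before a binary search, and the charging of binary searches to discarded edges, including edges of an undirected spanning tree. Unsorted buckets that are kept in a search tree and split at the median are also a known device; see \cite{Dum16,DMMSY25,DMSY26}. What we add is the observation that, if all weights are fed to such buckets in depth-first order, then every search can be charged to something that the recursion discards. We prove all the lemmas we use.

\section{Preliminaries}

Logarithms are to base $2$. A path may repeat nodes and may consist of one node. The \emph{size} $|H|$ of a graph $H$ is its number of nodes plus its number of edges. \emph{Connected} and \emph{component} always refer to the graph with edge directions ignored.

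We use two textbook results. An element of given rank among $N$ elements can be found deterministically in $O(N)$ time~\cite{BFP73}. A balanced search tree on $N$ elements supports insertion and successor search in $O(\log(N+2))$ worst-case time~\cite{AVL62}.

\subsection{Bottleneck Path Problems} \label{sec:def}

An input to SSBP is a directed graph $G=(V,E)$, weights $w:E\to\R$ and a source $s$. For each $v\ne s$ we must output $b(s,v)$, the maximum over all paths from $s$ to $v$ of the minimum edge weight on the path. As usual, we assume that $n\ge2$ and that $s$ reaches every node, so $n-1\le m\le n^2$. (Otherwise one graph search finds the unreachable nodes, which get the answer $-\infty$ and are removed.)

The recursion is cleaner when the weights are on the nodes. Let $H$ be a directed graph with node weights $w$ and a set $S$ of \emph{sources}. The \emph{capacity} of a path is the minimum weight of its nodes, including both ends. Write $d(v)$ for the maximum capacity of a path from $S$ to $v$, and call a path that attains it \emph{optimal}. Clearly $d(v)\le w(v)$.

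\begin{definition} \label{def:inst}
An \emph{instance} is a triple $(H,w,S)$ as above with the following properties. The graph $H$ is connected. Each weight is either $\infty$ or a \emph{key}, where the keys are distinct elements of a totally ordered set and are smaller than $\infty$. Every node $v$ is reachable from $S$, and $d(v)$ is a key.
\end{definition}

To turn an SSBP input into an instance, subdivide each edge $e$ by a new node of weight $w(e)$. Give $s$ the weight $\max_e w(e)$, give the other original nodes the weight $\infty$, and let $S=\{s\}$. Make the finite weights distinct by pairing each with the number of its node and comparing pairs lexicographically. Taking the first coordinate commutes with $\min$ and $\max$, so $b(s,v)$ is the first coordinate of $d(v)$ for every original node $v\ne s$. This instance has $m+1$ keys, $2m$ edges and size $O(m)$.

\subsection{Dijkstra's Algorithm for Small Integers}

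The following is the standard array implementation of Dijkstra's algorithm~\cite{Dial69}.

\begin{lemma} \label{lem:int}
If all node weights of $H$ lie in $\{1,\dots,p\}$ and every node is reachable from $S$, then $d$ can be computed in $O(|H|+p)$ time.
\end{lemma}
\begin{proof}
Keep lists $Q_1,\dots,Q_p$, and start by putting each source $v$ into $Q_{w(v)}$. Run rounds $i=p,\dots,1$. In round $i$, while $Q_i$ is nonempty, remove a node from it and put each of its out-neighbors $v$ that has never been listed into $Q_{\min\{i,w(v)\}}$. This takes $O(|H|+p)$ time.

By induction, a node that enters $Q_j$ is the end of a path from $S$ of capacity $j$. Conversely, take a path from $S$ of capacity $j$. Its first node enters a list of index at least $j$. If one of its nodes does so, then the next node is listed by the end of round $j$, and hence also enters a list of index at least $j$. So every node $v$ enters $Q_{d(v)}$.
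\end{proof}

\section{Intuitions for SSBP}

Suppose that the keys have been divided into ordered buckets, each holding about a $1/k$ fraction of them. Lemma~\ref{lem:int} then finds the bucket that contains $d(v)$, which we call the \emph{level} of $v$. Different levels can be handled independently, so a recursion of depth $O(\log n/\log k)$ solves the problem. The obstacle is that finding the bucket of a key costs $O(\log k)$ time. Paying this for every key at every depth is as slow as sorting.

However, the recursion keeps a key only if its bucket is the level of its own node, and it keeps an edge only if both ends have the same level. So if we walk through the graph and meet nothing that is going to be discarded, all the keys we see lie in one bucket. It is therefore natural to guess that each key belongs with the previous one. A right guess costs $O(1)$. A wrong guess costs $O(\log k)$, but it means that we have passed a key or an edge that no recursive call will see again. The total time is $O(m\log n/\log k+m\log k)$, and it remains to balance the two terms.

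\section{Our Algorithm}

Fix an integer $k\ge2$, the same in all calls. We apply the algorithm of Figure~\ref{fig:main} to the instance built in Section~\ref{sec:def}.

The notation $B_1<\dots<B_p$ means that each key in $B_i$ is smaller than each key in $B_{i+1}$. The \emph{index} $I(x)$ of a key $x$ is the number $i$ with $x\in B_i$, and $I(\infty)=p+1$. Thus $I$ is nondecreasing. The \emph{level} of a node $v$ is $L(v)=I(d(v))$, and it satisfies $L(v)\le I(w(v))$.

\begin{figure}[htbp]
\begin{algorithmic}[1]
\Require An instance $(H,w,S)$ with $q$ keys.
\Ensure The value $d(v)$ for each node $v$.
\If{$q=1$} output the only key as $d(v)$ for all $v$, and return. \label{ln:base}
\EndIf
\State List the keys in the order of first visit by a depth-first search of $H$ that ignores directions. \label{ln:dfs}
\State Partition this list into buckets $B_1<\dots<B_p$ of at most $\lceil q/k\rceil$ keys each. \Comment{Section~\ref{sec:split}} \label{ln:bucket}
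\State Compute the level $L(v)$ of every node. \label{ln:level}
\State Add to $S$ every node that has an incoming edge from a higher level. \label{ln:source}
\State \emph{Erase} the key of every node $v$ with $I(w(v))>L(v)$, that is, set $w(v)\gets\infty$. \label{ln:erase}
\State \emph{Delete} every edge whose ends have different levels. \label{ln:delete}
\State Recurse on each component, with the weights and sources that it contains. \label{ln:rec}
\end{algorithmic}
\caption{Main Algorithm} \label{fig:main}
\end{figure}

For a given call, let $r$ be the number of keys it erases plus the number of edges it deletes. The following lemma is proved in Section~\ref{sec:split}.

\begin{lemma} \label{lem:split}
Lines~\ref{ln:dfs}--\ref{ln:level} can be carried out in $O(|H|+r\log k)$ time.
\end{lemma}

Line~\ref{ln:base} is correct because every $d(v)$ is a key. Since $\lceil q/k\rceil<q$ for $q\ge2$, the next lemma shows by induction on $q$ that the whole algorithm is correct.

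\begin{lemma} \label{lem:reduce}
Lines~\ref{ln:source}--\ref{ln:delete} do not change any value $d(v)$. Each component at Line~\ref{ln:rec} is an instance with at most $\lceil q/k\rceil$ keys.
\end{lemma}
\begin{proof}
Let $w$, $d$ and $L$ refer to the situation before these lines, and let $d'$ denote the values after them. Fix a node $v$ and let $i=L(v)$.

Take an old optimal path to $v$. Every node $x$ on it has $d(x)\ge d(v)$, and so has level at least~$i$. Consider its longest suffix that lies in level $i$. The first node of the suffix is an old source or has an incoming edge from a higher level, so it is now a source. No edge of the suffix is deleted, and no weight decreases. Hence $d'(v)\ge d(v)$.

Conversely, take any path $P$ in the new graph from a source $x$ to $v$. It lies in level $i$. If $x$ is not an old source, it has an old in-neighbor $u$ of higher level, and we put an old optimal path to $u$ in front of $P$. All nodes added in this way have weight at least $d(u)>d(v)$. In either case we have a path in the old graph from an old source to $v$, and it must contain a node $y$ with $w(y)\le d(v)$. This node lies on $P$, so $I(w(y))\le i=L(y)$ and its key is not erased. The new capacity of $P$ is therefore at most $d(v)$. Hence $d'(v)\le d(v)$.

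So every node is still reachable from a source of its component, and its value is still a key. Finally, each component lies in one level $i$, and all its remaining keys belong to $B_i$.
\end{proof}

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:split}, a call takes $O(|H|+r\log k)$ time apart from its recursive calls, since the other lines take linear time. We sum the two terms separately.

By Lemma~\ref{lem:reduce}, a call with at most $k^j$ keys passes at most $k^{j-1}$ keys to each of its children. The recursion depth is thus at most $\lceil\log_k(m+1)\rceil$. The calls at one depth work on disjoint subgraphs, whose sizes add up to $O(m)$. Next, each of the $m+1$ keys is erased at most once and each of the $2m$ edges is deleted at most once, so the values $r$ of all calls add up to at most $3m+1$. The total time is
\[
O\left(m\,\frac{\log n}{\log k}+m\log k\right),
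\]
which is $O(m\sqrt{\log n})$ for $k=2^{\lceil\sqrt{\log n}\,\rceil}$.
\end{proof}

\begin{remark}
The paths themselves can be recovered in $O(m)$ further time. Put $b(s,s)=\infty$, and call an edge $(u,v)$ of $G$ tight if $\min\{b(s,u),w(u,v)\}=b(s,v)$. The tree that Dijkstra's algorithm would build consists of tight edges, so a search from $s$ along tight edges reaches every node. By induction on their length, the paths of the search tree are bottleneck paths.
\end{remark}

\subsection{Split} \label{sec:split}

It remains to prove Lemma~\ref{lem:split}. Given a list $a_1,\dots,a_q$ of keys and a partition of them into buckets, call a position $j<q$ a \emph{jump} if $a_j$ and $a_{j+1}$ lie in different buckets. We first show that only jumps are expensive, and then that the depth-first order has few jumps.

\begin{lemma} \label{lem:bucket}
A list of $q$ distinct keys can be partitioned into nonempty buckets $B_1<\dots<B_p$ of at most $M=\lceil q/k\rceil$ keys each in $O(q+c\log k)$ time, where $c$ is the number of jumps of the partition produced.
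\end{lemma}
\begin{proof}
Each bucket is an unsorted list and owns an interval of possible keys. The intervals partition the key range and are stored in a balanced search tree, and each inserted key points to its bucket. Start with one bucket that contains $a_1$ and owns the whole range. For $j=1,\dots,q-1$, do the following.
\begin{enumerate}
\item Test whether $a_{j+1}$ lies in the interval of the bucket that now holds $a_j$. If it does, add it to that bucket. Otherwise search the tree for its bucket and add it there.
\item If the bucket now has $M+1$ keys, split it and its interval at the median, into two buckets of $\lfloor (M+1)/2\rfloor$ and $\lceil (M+1)/2\rceil$ keys. Update the pointers and the tree.
\end{enumerate}
At the end, number the buckets by traversing the tree.

Both halves of a split bucket have between $M/2$ and $M$ keys. So every final bucket has between $M/2$ and $M$ keys, and $p\le 2q/M\le 2k$. In particular, a tree operation takes $O(\log k)$ time.

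Buckets never merge, so the search in Step~1 happens only if $j$ is a jump of the final partition. Step~1 therefore costs $O(q+c\log k)$ in total. Step~2 performs $p-1$ splits, each in $O(M+\log k)$ time. We have $pM\le2q$, and $p-1\le c$ because the list visits all $p$ buckets. So Step~2 also costs $O(q+c\log k)$ in total.
\end{proof}

\begin{lemma} \label{lem:jumps}
The list of Line~\ref{ln:dfs} has at most $2r$ jumps with respect to the buckets of Line~\ref{ln:bucket}.
\end{lemma}
\begin{proof}
Let $v_j$ be the node whose key is $a_j$. The depth-first search follows a walk that crosses each edge of its spanning tree exactly twice. Let $W_j$ be the part of this walk from the first visit of $v_j$ to the first visit of $v_{j+1}$. These parts do not overlap.

Let $j$ be a jump. If $a_j$ or $a_{j+1}$ is erased, charge $j$ to that key. Otherwise
\[
L(v_j)=I(a_j)\ne I(a_{j+1})=L(v_{j+1}),
\]
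so $W_j$ crosses an edge whose ends have different levels. That edge is deleted, and we charge $j$ to it. Each erased key and each deleted edge is charged at most twice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Line~\ref{ln:dfs} takes $O(|H|)$ time. By Lemmas~\ref{lem:bucket} and~\ref{lem:jumps}, Line~\ref{ln:bucket} takes $O(q+r\log k)$ time, and afterwards we know $I(w(v))$ for every node. For Line~\ref{ln:level}, apply Lemma~\ref{lem:int} to $H$ with the weights $I(w(v))\in\{1,\dots,p+1\}$. A nondecreasing map commutes with $\min$ and $\max$, so the value computed for $v$ is $I(d(v))=L(v)$. This takes $O(|H|)$ time because $p\le q\le|H|$.
\end{proof}

\section{Discussion}

The $O(m\sqrt{\log n})$ bound for SSBP needs neither randomness nor any change to the usual search on integer weights. The order in which the weights are bucketed does all the work. The square root comes from balancing one linear pass at each depth against $O(\log k)$ time for each discarded key or edge, and a better bound would have to save on one of the two. We do not know whether SSBP can be solved in linear time in the comparison model. This is open even for a single destination~\cite{CKT16,Gor26}.

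\end{document}
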